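# The pigeonhole hierarchy by jump inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Houérou, Levy Patey and Mimouni proved that the hierarchy of pigeonhole principles for $\Sigma^0_n$ and $\Delta^0_n$ sets is strict over $\mathsf{RCA}_0$. We give a short proof in which each forcing construction controls only the first jump of the set it builds. Higher jumps are handled by iterating one jump inversion theorem for $\Sigma^0_2$ ideals. We also recover their basis, preservation and conservation theorems at full strength.

## 1. Introduction

A *solution* to $A\subseteq\mathbb N$ is an infinite subset of $A$ or of $\overline A$. The principle $\Gamma$-Subset says that every $\Gamma$-definable set, with parameters, has a solution.

Write $Q\gg P$ if $Q$ computes a path through every infinite $P$-computable binary tree. A function $f$ is *$X$-hyperimmune* if for every total $X$-computable $h$ there is an $x$ with $h(x)<f(x)$.

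The main result of Le Houérou, Levy Patey and Mimouni [10] is the following.

**Theorem 1.** *Over $\mathsf{RCA}_0$, the hierarchy*
$$\Sigma^0_1\text{-Subset}<\Delta^0_2\text{-Subset}<\Sigma^0_2\text{-Subset}<\Delta^0_3\text{-Subset}<\cdots$$
*is strict. Every separation is witnessed by an $\omega$-model.*

Their other three main theorems follow. We state the first two relative to an arbitrary set $Z$.

**Theorem 2.** *Let $n\ge0$ and $Q\gg Z^{(n)}$. Every $\Sigma^0_{n+1}(Z)$ set has a solution $G$ with $(G\oplus Z)^{(n)}\le_TQ$.*

**Theorem 3.** *Let $n\ge1$, let $f$ be $Z^{(n-1)}$-hyperimmune, and let $g$ be $Z^{(n)}$-hyperimmune. Every $\Delta^0_{n+1}(Z)$ set has a solution $G$ such that $f$ is $(G\oplus Z)^{(n-1)}$-hyperimmune and $g$ is $(G\oplus Z)^{(n)}$-hyperimmune.*

**Theorem 4.** *For $n\ge1$, the theory $\mathsf{RCA}_0+\mathsf I\Sigma^0_{n+1}+\Sigma^0_{n+1}\text{-Subset}$ is $\Pi^1_1$-conservative over $\mathsf{RCA}_0+\mathsf I\Sigma^0_{n+1}$.*

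### Previous proofs

Cholak, Jockusch and Slaman [2] proved the basis and conservation theorems for $\Delta^0_2$ sets. Monin and Patey [11, 12] developed iterated jump control and obtained low$_n$ solutions to $\Delta^0_n$ sets. Benham, DeLapo, Dzhafarov, Solomon and Villano [1] separated $\Sigma^0_2$-Subset from its two neighbours.

To my knowledge, the only previous proof for all levels is that of [10]. It builds towers of Scott ideals and of cohesive and minimal largeness classes. It defines forcing questions and forcing relations at every level of the arithmetical hierarchy, and develops tree, core, main, witness and disjunctive forcings. Its separations also invoke the infinite injury theorem of [5].

### What is new

An *ideal* is a class of subsets of $\mathbb N$ that is closed under subsets and binary unions, contains all finite sets, and does not contain $\mathbb N$. We replace iterated jump control by the following statement about a single jump.

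**Theorem A.** *Let $\mathcal I$ be a $\Sigma^0_2(P)$ ideal and let $Q\gg P'$. There is a $\Sigma^0_2(Q)$ ideal $\mathcal J$ such that every $H\notin\mathcal J$ has a subset $G\notin\mathcal I$ with*
$$(G\oplus P)'\le_T H\oplus Q.$$

The output $(\mathcal J,Q)$ has the same form as the input $(\mathcal I,P)$, so the theorem can be iterated.

**Corollary B.** *Let $n\ge 0$ and $P\gg Z^{(n)}$. There is a $\Sigma^0_2(P)$ ideal $\mathcal I$ such that every $H\notin\mathcal I$ has an infinite subset $G$ with $(G\oplus Z)^{(n)}\le_TH\oplus P$.*

The contribution of this paper is Theorem A and the resulting proofs of Theorems 1–4. They need no forcing relation for higher formulas, no compatibility between levels of a tower, and no priority argument.

Several ideas come from earlier work:

- First-jump control is from [2], and $\Sigma^0_2$ ideals were used in Mathias forcing by Dorais [4].
- The sets $X_m$, Lemma 5 and the ideal $\mathcal J$ below are pared-down counterparts of the cohesive classes, compatibility lemma and minimal classes of [12].
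- Separating by two hyperimmunities is due to [1, 10], and Lemma 8 is a special case of a theorem of [10].
- The splitting argument in Lemma 9 follows [6, 13].

None of these results is assumed. The proof of Theorem 1 uses only the classical facts in the next section.

## 2. Conventions and classical facts

We write $\prec$ for "is a proper initial segment of". In expressions involving $\subseteq$ or $\cup$, a binary string stands for the set of positions of its 1s. The notation $\Phi_e^{\tau\oplus P}(x){\downarrow}$ requires all queries to the first oracle to lie below $|\tau|$. The increasing enumeration of an infinite set $X$ is $\pi_X$.

A *Scott code over $P$* is a set $S=\bigoplus_jS_j$ whose columns $S_j$ form a Turing ideal containing $P$, such that every nonempty class that is $\Pi^0_1$ in a column contains a column.

**(F1) Basis theorems** [9]. Every nonempty $\Pi^0_1(P)$ class has a member $Y$ with $(Y\oplus P)'\le_TP'$. It also has a member $Y$ such that every total $(Y\oplus P)$-computable function is majorized by a $P$-computable function.

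**(F2) Scott codes** [14]. There is a nonempty $\Pi^0_1(P)$ class consisting of Scott codes over $P$.

A Scott code $S$ satisfies $S\gg R$ for each of its columns $R$. By (F2), for each column $R$ there is also a column $R_1\gg R$. In particular, if $Q\gg W$, then $Q\gg P\gg W$ for some $P$.

**(F3) Compactness.** The $\Pi^0_1$ predicates are closed under existential quantification over $2^{\mathbb N}$. If $\Phi^{Y\oplus P}$ is total for all $Y$ in a $\Pi^0_1(P)$ class, then a single $P$-computable function majorizes all these functions.

**(F4) Hypersimple sets** (Post; see [3] for a priority-free proof). There is an infinite $\Pi^0_1(P)$ set $E$ such that $\pi_E$ is $P$-hyperimmune.

## 3. Jump inversion

We work in the following setting:
$$\mathcal I\text{ is a }\Sigma^0_2(P)\text{ ideal},\qquad S\text{ is a Scott code over }P,\qquad Q\gg S'.\tag{$*$}$$

### Reservoirs and small classes

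For a binary string $\rho$, let
$$X_\rho=\{x: S_j(x)=\rho(j)\text{ for all }j<|\rho|\}.$$
The empty string gives $\mathbb N$, and $X_\rho=X_{\rho0}\cup X_{\rho1}$. Hence $\{\rho:X_\rho\notin\mathcal I\}$ is an infinite tree. It is $\Pi^0_2(S)$, so its paths form a nonempty $\Pi^0_1(S')$ class.

Fix a path $\delta\le_TQ$ and put $X_m=X_{\delta\restriction m}$. The sets $X_0\supseteq X_1\supseteq\cdots$ are columns of $S$, and none belongs to $\mathcal I$. Since $Q$ computes both $\delta$ and $S'$,
$$Q\text{ computes }(X_m\oplus P)'\text{ uniformly in }m.\tag{1}$$

A class is *hereditary* if it is closed under subsets. Call a class *small* if it is hereditary, is $\Pi^0_1(P)$, and contains no $X_m$.

**Lemma 5.** *If $\mathcal C$ and $\mathcal D$ are small, then so is $\mathcal C\vee\mathcal D=\{Y_0\cup Y_1:Y_0\in\mathcal C,\ Y_1\in\mathcal D\}$.*

*Proof.* The class is hereditary. A set $X$ belongs to it exactly when
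$$\{B: X\cap B\in\mathcal C\text{ and }X\setminus B\in\mathcal D\}$$
is nonempty, so it is $\Pi^0_1(P)$ by (F3).

Suppose the displayed class is nonempty for $X=X_m$. It is $\Pi^0_1(X_m\oplus P)$, so it contains a column $S_j$. For $t>\max(m,j)$, the set $X_t$ is contained in $X_m\cap S_j$ or in $X_m\setminus S_j$. Thus $X_t$ belongs to $\mathcal C$ or $\mathcal D$, a contradiction. ∎

### Conditions

Write $[\sigma,Y]=\{G:\sigma\prec G\subseteq\sigma\cup Y\}$, and define
$$\mathcal C(\sigma,e,x)=\{Y:\Phi_e^{\tau\oplus P}(x){\uparrow}\text{ for all strings }\tau\text{ with }\sigma\prec\tau\subseteq\sigma\cup Y\}.$$
This is a hereditary $\Pi^0_1(P)$ class. It contains $Y$ exactly when $\Phi_e^{G\oplus P}(x){\uparrow}$ for all $G\in[\sigma,Y]$.

A *condition* is a pair $(\sigma,m)$ consisting of a binary string, called its stem, and a number. A condition $(\tau,t)$ *extends* $(\sigma,m)$ if $\sigma\prec\tau\subseteq\sigma\cup X_m$ and $t\ge m$. In that case $[\tau,X_t]\subseteq[\sigma,X_m]$.

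A condition $(\sigma,m)$ *decides* $e$ if the statement $e\in(G\oplus P)'$ has the same truth value for all $G\in[\sigma,X_m]$.

A *run* is an infinite sequence $p$ of conditions, each extending the previous one. The union $G_p$ of its stems lies in $[\sigma,X_m]$ for every term $(\sigma,m)$ of $p$.

**Lemma 6.** *If every $e$ is decided by some term of the run $p$, then $(G_p\oplus P)'\le_Tp\oplus Q$ and $G_p\notin\mathcal I$.*

*Proof.* The statement that $(\sigma,m)$ decides $e$ positively is $\Sigma^0_1(X_m\oplus P)$ by (F3). The statement that it decides $e$ negatively is $X_m\in\mathcal C(\sigma,e,e)$. By (1), $Q$ can test both, so a search through $p$ computes the jump.

Suppose $G_p\in\mathcal I$. Then $G_p$ lies in a $\Pi^0_1(P)$ subclass of $\mathcal I$, which we can write as $\{G:e\notin(G\oplus P)'\}$. A term $(\sigma,m)$ deciding $e$ must decide it negatively, so $[\sigma,X_m]\subseteq\mathcal I$. But $[\sigma,X_m]$ contains a finite variant of $X_m$, and $X_m\notin\mathcal I$. ∎

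### Proof of Theorem A

By (F1) and (F2), choose a Scott code $S$ over $P$ with $S'\le_TP'$. Then $(*)$ holds. Define
$$\mathcal J=\{H: H\cap X_m\in\mathcal C\text{ for some }m\text{ and some small }\mathcal C\}.$$

*The class $\mathcal J$ is an ideal.* It is hereditary, and $\mathbb N\notin\mathcal J$ by the definition of smallness. It is closed under binary unions by Lemma 5, using the larger of the two indices $m$. It contains every finite set, because the power set of a finite set is small.

*The class $\mathcal J$ is $\Sigma^0_2(Q)$.* Let $\mathcal C_k$ consist of the sets with no subset in the $k$th $P$-c.e. family of finite sets. These are exactly the hereditary $\Pi^0_1(P)$ classes, since a set belongs to a closed hereditary class if and only if all its finite subsets do. Thus
$$H\in\mathcal J\iff\exists k\,\exists m\,\bigl[H\cap X_m\in\mathcal C_k\ \wedge\ \forall t\,(X_t\notin\mathcal C_k)\bigr].$$
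By (1), the bracketed predicate is $\Pi^0_1(Q)$.

*Inversion.* Let $H\notin\mathcal J$. We build a run $p\le_TH\oplus Q$ whose stems are subsets of $H$, starting with the empty stem and $m=0$. At step $e$, let $(\sigma,m)$ be the current condition. Search for either of the following:

1. A number $t\ge m$ with $X_t\in\mathcal C(\sigma,e,e)$. If one is found, move to $(\sigma0,t)$.
2. A string $\tau$ with $\sigma\prec\tau\subseteq\sigma\cup(H\cap X_m)$ and $\Phi_e^{\tau\oplus P}(e){\downarrow}$. If one is found, move to $(\tau,m)$.

The search is effective in $H\oplus Q$ by (1). If no $t$ as in the first alternative exists, then $\mathcal C(\sigma,e,e)$ is small. Since $H\notin\mathcal J$, this class does not contain $H\cap X_m$, so a string $\tau$ as in the second alternative exists. Hence the search terminates.

Either move decides $e$. By Lemma 6, $G=G_p$ is as required. ∎

### Proof of Corollary B

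For $n=0$, take the ideal of finite sets and $G=H$.

Assume the result for $n$, and let $Q\gg Z^{(n+1)}$. By (F1) and (F2), choose $P\gg Z^{(n)}$ with $P'\le_TZ^{(n+1)}$. The induction hypothesis gives a $\Sigma^0_2(P)$ ideal $\mathcal I$. Theorem A then gives a $\Sigma^0_2(Q)$ ideal $\mathcal J$.

Every $H\notin\mathcal J$ has a subset $K\notin\mathcal I$ with $(K\oplus P)'\le_TH\oplus Q$. In turn, $K$ has an infinite subset $G$ with $(G\oplus Z)^{(n)}\le_TK\oplus P$. Therefore
$$(G\oplus Z)^{(n+1)}\le_T(K\oplus P)'\le_TH\oplus Q.\qquad∎$$

## 4. Proof of Theorem 2

Let $A$ be $\Sigma^0_{n+1}(Z)$. Choose $P$ with $Q\gg P\gg Z^{(n)}$, so that $A$ is $P$-c.e. Take $\mathcal I$ from Corollary B, and write $\mathcal I=\bigcup_j[T_j]$ for uniformly $P$-computable binary trees $T_j$. It suffices to find a $Q$-computable $H\notin\mathcal I$ contained in $A$ or in $\overline A$.

*Case 1: for every $j$ and every string $\sigma\subseteq A$, there is a string $\tau\succ\sigma$ with $\tau\subseteq A$ and $\tau\notin T_j$.* Searching for such extensions successively for $j=0,1,\dots$ produces a $P$-computable $H\subseteq A$ outside every $[T_j]$.

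*Case 2: this fails for some $j$ and $\sigma$.* Put $A^*=A\setminus[0,|\sigma|)$. Then $\sigma\cup F\in[T_j]$ for every finite $F\subseteq A^*$. By compactness, the class
$$\{B\in[T_j]:A^*\subseteq B\}$$
is nonempty. It is $\Pi^0_1(P)$ because $A$ is $P$-c.e., so it has a member $B\le_TQ$. The set $B\cup[0,|\sigma|)$ contains $A$ and belongs to $\mathcal I$. Its complement is the required $H$. ∎

## 5. Proof of Theorem 3

We first record a standard genericity argument, which we use twice. A subset of a tree is *dense* if every node belongs to it or has an extension in it.

**Lemma 7.** *Let $T\subseteq\mathbb N^{<\mathbb N}$ be a nonempty $Q$-computable tree without leaves, and let $g$ be $Q$-hyperimmune. Given any countably many dense subsets of $T$, there is a path $p$ meeting them all such that $g$ is $(p\oplus Q)$-hyperimmune.*

*Proof.* Build $p$ by finite extensions. Alternate between lengthening the current node to meet the next dense set and treating the next index $e$, as follows.

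Let $u$ be the current node. If for some $x$ no $v\succeq u$ in $T$ has $\Phi_e^{v\oplus Q}(x){\downarrow}$, then $\Phi_e^{p\oplus Q}$ will be partial. Otherwise, for each $x$ search for such a $v$, and let $h(x)$ be the value of the computation found. Then $h$ is total and $Q$-computable, so $h(x)<g(x)$ for some $x$. Move to the corresponding $v$. ∎

**Lemma 8.** *If $f$ is $W$-hyperimmune and $g$ is $W'$-hyperimmune, there is a Scott code $S$ over $W$ such that $f$ is $S$-hyperimmune and $g$ is $S'$-hyperimmune.*

*Proof.* Let $\mathcal P$ be the $\Pi^0_1(W)$ class given by (F2). Let $T$ consist of the finite sequences $u$ of pairs for which
$$\mathcal P_u=\{Y\in\mathcal P:\Phi_e^Y(x){\uparrow}\text{ for every pair }(e,x)\text{ in }u\}$$
is nonempty. This is a $W'$-computable tree without leaves. For each $e$, each of the following properties of $u$ defines a dense set:

- (a) the pair $(e,e)$ occurs in $u$, or it cannot be appended to $u$ within $T$;
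- (b) some pair $(e,x)$ occurs in $u$, or no such pair can be appended to $u$ within $T$.

Take $p$ from Lemma 7 with oracle $W'$. By compactness, choose $S\in\bigcap_{u\prec p}\mathcal P_u$.

The two alternatives in (a) imply $e\notin S'$ and $e\in S'$, respectively. Hence $S'\le_Tp\oplus W'$, and $g$ is $S'$-hyperimmune.

If $\Phi_e^S$ is total, then by (b), $\Phi_e^Y$ is total for all $Y$ in some $\mathcal P_u$ with $u\prec p$. By (F3), a $W$-computable function majorizes $\Phi_e^S$. Hence $f$ is $S$-hyperimmune. ∎

**Lemma 9.** *Assume $(*)$. Let $A\le_TQ$, let $f$ be $S$-hyperimmune, and let $g$ be $Q$-hyperimmune. Then $A$ has a solution $H\notin\mathcal I$ such that $f$ is $(H\oplus P)$-hyperimmune and $g$ is $(H\oplus P)'$-hyperimmune.*

*Proof.* We use the conditions of Section 3. Put $A_0=A$ and $A_1=\overline A$. An *$i$-condition* is a condition whose stem is a subset of $A_i$. Say that $(\sigma,m)$ *defeats* $e$ if, for some $x$,
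$$\Phi_e^{\sigma\oplus P}(x){\downarrow}<f(x)\qquad\text{or}\qquad X_m\in\mathcal C(\sigma,e,x).$$

*Claim. There is an $i<2$ such that, for every $e$, every $i$-condition extends to an $i$-condition defeating $e$.*

Suppose not. For each $i<2$, choose an index $e_i$ and an $i$-condition $(\sigma_i,m_i)$ witnessing the failure. Let $m=\max(m_0,m_1)$. Every class $\mathcal C(\sigma_i,e_i,x)$ is small, for if it contained $X_t$, then $(\sigma_i0,\max(t,m))$ would defeat $e_i$. By Lemma 5,
$$X_m\notin\mathcal C(\sigma_0,e_0,x)\vee\mathcal C(\sigma_1,e_1,x)\quad\text{for every }x.$$
So for every $x$ and every partition $\mathbb N=B_0\sqcup B_1$, there are $i$ and $\tau$ with
$$\sigma_i\prec\tau\subseteq\sigma_i\cup(X_m\cap B_i)\qquad\text{and}\qquad\Phi_{e_i}^{\tau\oplus P}(x){\downarrow}.$$

Let $\Psi^{B_0\oplus S}(x)$ search for such a computation and output its value. This function is total for every $B_0$. By (F3), a single $S$-computable $h$ majorizes it for all $B_0$.

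Choose $x$ with $h(x)<f(x)$, and run the search with $B_0=A_0$. It yields an $i$-condition $(\tau,m)$ that extends $(\sigma_i,m_i)$ and defeats $e_i$. This contradiction proves the claim.

Fix $i$ as in the claim. The finite sequences of $i$-conditions, each extending the previous one, form a $Q$-computable tree without leaves. By the claim and Lemma 7, there is a run $p$ of $i$-conditions such that every $e$ is defeated by some term and $g$ is $(p\oplus Q)$-hyperimmune. Put $H=G_p\subseteq A_i$. Since every index is defeated, $f$ is $(H\oplus P)$-hyperimmune.

Given $e$, choose $e^*$ with $\Phi_{e^*}^Y(x)\simeq\Phi_e^Y(e)$ for all $Y$ and $x$. A condition defeating $e^*$ decides $e$. Lemma 6 therefore gives $H\notin\mathcal I$ and $(H\oplus P)'\le_Tp\oplus Q$. In particular, $g$ is $(H\oplus P)'$-hyperimmune. ∎

**Proof of Theorem 3.** Let $A$ be $\Delta^0_{n+1}(Z)$, and put $W=Z^{(n-1)}$. Take $S$ from Lemma 8 and a column $P\gg W$ of $S$. Let $\mathcal I$ be the $\Sigma^0_2(P)$ ideal given by Corollary B for $n-1$. By (F1) and (F2), choose $Q\gg S'$ such that $g$ is $Q$-hyperimmune.

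Now $(*)$ holds and $A\le_TW'\le_TQ$, so Lemma 9 gives a solution $H\notin\mathcal I$. By the choice of $\mathcal I$, there is an infinite $G\subseteq H$ with
$$(G\oplus Z)^{(n-1)}\le_TH\oplus P,\qquad\text{and hence}\qquad(G\oplus Z)^{(n)}\le_T(H\oplus P)'.$$
Both hyperimmunities follow. ∎

## 6. Proof of Theorem 1

Each principle implies the preceding ones, by inclusion of the formula classes.

For the separations we use the usual construction of $\omega$-models. Suppose that a class $\mathcal W$ contains $\emptyset$, and that for each $Z\in\mathcal W$, every $\Gamma(Z)$ set has a solution $G$ with $G\oplus Z\in\mathcal W$. Dovetailing over instances gives a chain $Z_0\le_TZ_1\le_T\cdots$ in $\mathcal W$ such that every $\Gamma(Z_k)$ set has a solution computable from some $Z_l$. The sets computable from some $Z_k$ form an $\omega$-model of $\mathsf{RCA}_0+\Gamma\text{-Subset}$.

### $\Sigma^0_{n+1}$-Subset does not imply $\Delta^0_{n+2}$-Subset, for $n\ge0$

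Choose a Scott code $S$ over $\emptyset^{(n)}$ with $S'\le_T\emptyset^{(n+1)}$, and let
$$\mathcal W=\{Z:Z^{(n)}\text{ is a column of }S\}.$$
For $Z\in\mathcal W$, we can apply Theorem 2 with a column $Q\gg Z^{(n)}$. Thus there is an $\omega$-model of $\Sigma^0_{n+1}$-Subset all of whose sets are $S$-computable.

Build $A\le_TS'$ by finite extensions. At step $e$, ask whether the $e$th $S$-c.e. set has two elements beyond the current string. If so, extend the string to put one in $A$ and the other in $\overline A$. Otherwise append a 0. Then $A$ is $\Delta^0_{n+2}$ and has no $S$-computable solution. So $\Delta^0_{n+2}$-Subset fails in the model.

### $\Delta^0_{n+1}$-Subset does not imply $\Sigma^0_{n+1}$-Subset, for $n\ge1$

Put $W=\emptyset^{(n-1)}$. By (F4), take an infinite $\Pi^0_1(W')$ set $E$ such that $g=\pi_E$ is $W'$-hyperimmune. The $W'$-computable function
$$r(x)=x+1+\sum_{e\le x,\ \Phi_e^W(x)\downarrow}\Phi_e^W(x)$$
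eventually exceeds every total $W$-computable function. Define
$$b_0=0,\qquad b_{k+1}=r(b_k),\qquad A=\bigcup_{k\notin E}[b_k,b_{k+1}).$$
The set $A$ is $W'$-c.e., hence $\Sigma^0_{n+1}$. It is infinite because $E$ is not cofinite.

Let $f=\pi_A$. For $k\in E$, the set $A$ has at most $b_k$ elements below $b_{k+1}$, so $f(b_k)\ge b_{k+1}=r(b_k)$. As $E$ is infinite, $f$ is $W$-hyperimmune.

Let $\mathcal W$ consist of the sets $Z$ such that $f$ is $Z^{(n-1)}$-hyperimmune and $g$ is $Z^{(n)}$-hyperimmune. This class contains $\emptyset$ and is closed downward under $\le_T$. By Theorem 3, it includes an $\omega$-model of $\Delta^0_{n+1}$-Subset. However, it contains no solution $G$ to $A$:

- If $G\subseteq A$, then $\pi_G$ majorizes $f$.
- If $G\subseteq\overline A$, then $K=\{k:G\cap[b_k,b_{k+1})\ne\emptyset\}$ is an infinite subset of $E$. So $\pi_K$ majorizes $g$, and $K\le_TG\oplus W'\le_TG^{(n)}$.

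Thus $\Sigma^0_{n+1}$-Subset fails in the model. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 4

Conservation needs no further forcing, because our proof of Theorem 2 uses only weak König's lemma and $\Sigma^0_1$ induction. For related formalizations of first-jump control, see [8].

**Proposition 10.** *For each standard $n$, $\mathsf{WKL}_0$ proves the following. If $Z^{(n)}$ exists, then every $\Sigma^0_{n+1}(Z)$ formula has a solution $G$ such that $(G\oplus Z)^{(n)}$ exists.*

*Proof.* Read "finite" as "bounded", and read $Y'\le_TX$ as including the assertion that $Y'$ exists. The following elementary facts hold in $\mathsf{RCA}_0$:

- If $X\le_TY$ and $Y'$ exists, then $X'\le_TY'$.
- If $Y^{(k)}$ exists, then every $\Sigma^0_{k+1}(Y)$ formula is equivalent to a $\Sigma^0_1(Y^{(k)})$ formula.

Compactness for $\Pi^0_1$ classes is available in $\mathsf{WKL}_0$ [15, §VIII.2], as is (F2) [7, Lemma 3.2]. In particular, some $Q\gg Z^{(n)}$ exists.

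Now follow Sections 3 and 4. The induction on $n$ in Corollary B is external. Ideals are used through their defining formulas, and only their closure under binary unions is needed. The instance $A$ is used only through its $\Sigma^0_1(P)$ definition and need not exist as a set. It remains to check the four uses of internal induction.

1. **The low basis theorem, when $P'$ exists.** This is the only part of (F1) used. Start with a nonempty $\Pi^0_1(P)$ class. At step $e$, intersect the current class with $\{Y:e\notin(Y\oplus P)'\}$ if the result is nonempty. This is a primitive recursion in $P'$. All the classes are nonempty by $\Pi^0_1$ induction, so compactness gives a common member $Y$. The sequence of decisions computes $(Y\oplus P)'$.

2. **The tree $\{\rho:X_\rho\notin\mathcal I\}$ is infinite.** The assertion that it has a node of length $m$ is $\Pi^0_1(S')$, by $\Sigma^0_1$ bounding. Since $S'$ exists, induction on $m$ applies.

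3. **Every $X_m$ is a column of $S$.** The assertion $\exists j\,(S_j=X_m)$ is $\Sigma^0_1(S'\oplus\delta)$, so induction applies again.

4. **The constructions in Theorem A and in Case 1 of Section 4 are total.** Each iterates a search that terminates whenever the current stem is a subset of $H$, respectively $A$. The assertion that the first $k$ searches terminate with such stems is $\Sigma^0_1$.

All four inductions are available in $\mathsf{WKL}_0$. ∎

**Proof of Theorem 4.** Suppose $\mathsf{RCA}_0+\mathsf I\Sigma^0_{n+1}$ does not prove $\forall X\,\theta(X)$, where $\theta$ is arithmetical. Take a countable model of this theory, with first-order part $M$, containing a set $Z$ such that $\neg\theta(Z)$.

By $\Sigma^0_{n+1}$ bounding, a $\Sigma^0_1$ formula with $\Delta^0_{n+1}(Z)$-definable parameters is equivalent to a $\Sigma^0_{n+1}(Z)$ formula. Hence the $\Delta^0_{n+1}(Z)$-definable subsets of $M$ form a model of $\mathsf{RCA}_0$ containing $Z,Z',\dots,Z^{(n)}$.

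Harrington's theorem [15, Theorem IX.2.1] states that every countable model of $\mathsf{RCA}_0$ extends to a countable model of $\mathsf{WKL}_0$ with the same first-order part. Let $\mathcal N$ be such an extension.

Apply Proposition 10 repeatedly in $\mathcal N$, dovetailing externally over the countably many instances. This gives a chain $Z=Z_0\le_TZ_1\le_T\cdots$ with two properties. Every $Z_k^{(n)}$ exists in $\mathcal N$. Every $\Sigma^0_{n+1}(Z_k)$ formula, with parameters from $M$, has a solution computable from some $Z_l$.

The sets of $\mathcal N$ computable from some $Z_k$ form a model of $\mathsf{RCA}_0+\Sigma^0_{n+1}\text{-Subset}+\neg\theta(Z)$. Each $\Sigma^0_{n+1}$ formula over this model is equivalent to a $\Sigma^0_1(Z_k^{(n)})$ formula for some $k$, and $\mathcal N$ satisfies induction for such formulas. So the model also satisfies $\mathsf I\Sigma^0_{n+1}$. Thus the larger theory does not prove $\forall X\,\theta(X)$. ∎
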